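# Spin systems of higher order: classifiability and uniqueness of the trace

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arveson and Price proved that an irreducible sequence of symmetries which commute or anticommute, acting on an infinite-dimensional Hilbert space, generates the CAR algebra. They also classified such sequences up to approximate unitary equivalence. We treat arbitrary sequences of unitaries that generate a virtually nilpotent group, with no finite generation. In the irreducible case the C\*-algebra is a simple AH algebra of real rank zero with a unique trace, and this trace classifies the sequence. We prove $\mathcal Z$-stability and the UCT for all countable FC-hypercentral groups, which settles a conjecture of Omland.

## 1. Introduction

A spin system is a sequence of self-adjoint unitaries with $U_iU_j=\pm U_jU_i$. It generates a nilpotent group of class at most two, which is not finitely generated when the system is irreducible and infinite-dimensional. In that case, Theorems B and C of Arveson and Price [AP] show that the C\*-algebra is the CAR algebra, and that the scalar values of the central words classify the system up to approximate unitary equivalence.

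We allow generators of any order, arbitrary phases, and non-scalar commutators. Write $FC(G)$ for the subgroup of elements with finite conjugacy class. A group is *FC-hypercentral* if every nontrivial quotient $Q$ has $FC(Q)\ne1$. All virtually nilpotent groups are FC-hypercentral. Throughout, $\mathcal Z$ is the Jiang–Su algebra and "trace" means tracial state.

### Previous results

* Phillips [Ph] proved that simple noncommutative tori with finitely many generators are AT algebras of real rank zero.
* Infinite-dimensional irreducible representations of **finitely generated** virtually nilpotent groups generate classifiable C\*-algebras with a unique trace and real rank zero. This is due to Eckhardt [E], building on work with Gillaspy and McKenney [EG, EGM].
* Enstad and Vilalta [EV] characterized $\mathcal Z$-stability for twisted group algebras of **finitely generated** nilpotent groups.
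* Without finite generation, Omland [Om] proved $\mathcal Z$-stability for simple twisted group algebras of countably infinite groups that are **virtually abelian**, or locally finite and FC-hypercentral. He conjectured the same for all countably infinite FC-hypercentral groups.
* Extreme traces correspond bijectively to primitive ideals for finitely generated virtually nilpotent groups [Ho, Ka], and for certain further classes of nilpotent groups (Carey and Moran [CM]). I know of no earlier proof for all countable nilpotent groups.

### New results

**Theorem 1.** Let $U_1,U_2,\dots$ be an irreducible sequence of unitaries on an infinite-dimensional Hilbert space. Let $G$ be the group and $A$ the C\*-algebra that they generate.

1. If $G$ is FC-hypercentral, then the simple nuclear algebra $A$ is $\mathcal Z$-stable and satisfies the UCT.
2. If $G$ is virtually nilpotent, then $A$ has exactly one trace.
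3. If $G$ is FC-hypercentral and $A$ has exactly one trace, then $A$ is an AH algebra with real rank zero and no dimension growth.

Simplicity and nuclearity were known; see (F1) and (F2) below. By the classification theorem (see [CGSTW]), the algebras in (1) are determined by their Elliott invariants.

Write $\bar U\sim\bar V$ if there are unitaries $W_n$ with $\|W_nU_kW_n^*-V_k\|\to0$ for every $k$.

**Theorem 2.** Let $\bar U,\bar V$ be sequences as in Theorem 1(2), with traces $\tau_U,\tau_V$. Then $\bar U\sim\bar V$ if and only if $\tau_U(w(\bar U))=\tau_V(w(\bar V))$ for every group word $w$.

For every countable virtually nilpotent group $G$, taking the kernel of the GNS representation is a bijection from the extreme traces of $C^*(G)$ onto its primitive ideals.

For a spin system, the trace of a central word is its scalar value. Every other word anticommutes with a generator and so has trace zero. Thus Theorem 2 specializes to the Arveson–Price classification by their standard invariant.

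**Corollary 3 (Omland's conjecture).** Let $G$ be a countably infinite FC-hypercentral group and $\sigma$ a 2-cocycle satisfying Kleppner's condition. Then $C^*_r(G,\sigma)$ is $\mathcal Z$-stable, and hence selfless.

The main tool for $\mathcal Z$-stability is an estimate independent of the nilpotency class and the Hirsch length. Traces are extended to matrices without normalization, $d_\tau(a)=\lim_m\tau(a^{1/m})$, and $\precsim$ denotes Cuntz subequivalence.

**Theorem 4.** Let $L$ be a virtually nilpotent group on $r\ge1$ generators, and let $D$ be a quotient of $C^*(L)$. If $a,b\in M_n(D)_+$ and $d_\tau(a)+r/2<d_\tau(b)$ for every trace $\tau$ on $D$, then $a\precsim b$.

We apply this after modelling finite subsets of $A$ in algebras $M_k(D)$ with $r/k$ small. Section 8 recovers the tensor decomposition of [AP]. It also shows that the CAR conclusion fails in class three, and that Theorem 1(2) fails for hypercentral groups.

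## 2. Quoted results

For a central self-adjoint element $h$ of a unital C\*-algebra $C$, the *fibres* are the quotients $C_t=C/\overline{(h-t)C}$, $t\in\mathbb R$.

**(F1)** FC-hypercentrality passes to subgroups, quotients and central extensions. Finitely generated FC-hypercentral groups are virtually nilpotent; see [BO]. So FC-hypercentral groups are amenable, and every nonzero quotient of their C\*-algebras is nuclear and has a trace. A finitely generated virtually nilpotent group $L$ has a torsion-free nilpotent normal subgroup of finite index, and $\mathbb C[L]$ is Noetherian (P. Hall).

**(F2)** If $G$ is countable and FC-hypercentral, every primitive ideal of $C^*(G)$ is maximal ([Po] for virtually nilpotent groups, [Ec] in general).

**(F3)** If $N$ is finitely generated and nilpotent, and $\tau$ is an extreme trace with $\tau(g)=1$ only for $g=1$, then $\tau$ vanishes off $FC(N)$ [Ho, CM].

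**(F4)** If $L$ is finitely generated and virtually nilpotent, then $C^*(L)$ has finite decomposition rank [EGM]. Its infinite-dimensional simple quotients are therefore $\mathcal Z$-stable [Wi].

**(F5)** For separable unital algebras, $\mathcal Z$-stability passes to inductive limits and matrix algebras [TW], and from the fibres $C_t$ to $C$ [HRW]. If $C$ is $\mathcal Z$-stable, there are unital homomorphisms $\mu_j:C\otimes\mathcal Z\to C$ with $\mu_j(c\otimes1)\to c$ for all $c$ [TW].

**(F6)** Let $C$ be unital, exact and $\mathcal Z$-stable. If $a,b\in C_+$, $b$ is full, and $d_\tau(a)<d_\tau(b)$ for all traces, then $a\precsim b$. If $C$ is also simple with a unique trace $\tau$, and $\tau(K_0(C))$ is dense in $\mathbb R$, then $C$ has real rank zero. The algebra $\mathcal Z$ contains a self-adjoint element with spectrum $[0,1]$ and Lebesgue distribution. See [Rø] and [Ha].

**(F7)** A separable simple unital C\*-algebra with locally finite nuclear dimension is $\mathcal Z$-stable if its Cuntz semigroup is almost unperforated and almost divisible ([Wi]; see also [RT]). Almost divisibility means that for all $a$, $\varepsilon>0$ and $N\ge1$ there is $x$ with $N[x]\le[a]$ and $[(a-\varepsilon)_+]\le(N+1)[x]$.

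**(F8)** Among separable nuclear algebras, the UCT is preserved by Morita equivalence and countable inductive limits, and has the two-out-of-three property for extensions. It holds for twisted crossed products of type I algebras by countable amenable groups ([MN, §9], with [HK] and [PR]).

## 3. Uniqueness of the trace

The following lemma is of the type proved by Walsh [Wa] and Zorin-Kranich [ZK]. The short proof uses dual functions and passage to an extension, ideas from the work of Tao, Austin and Walsh on multiple ergodic averages.

Let $N$ be a countable amenable group with a left Følner sequence $(F_n)$. For a unitary representation $\pi$ on $\mathcal H$ and an operator $z$, put
$$z_g=\pi(g)z\pi(g)^*,\qquad m_n(z)=\frac1{|F_n|}\sum_{g\in F_n}z_g .$$
Write $[a,b]=aba^{-1}b^{-1}$. A unitary $z$ has *depth at most $k$* if $[\cdots[z,\pi(h_1)],\dots,\pi(h_k)]=1$ for all $h_i\in N$. Depth zero means $z=1$.

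**Lemma 3.1.** If $z$ has finite depth, then $m_n(z)$ converges strongly.

*Proof.* We induct on the depth, for all representations at once. Depth zero is trivial. Suppose $z$ has depth at most $k+1$, and let $\mathcal K$ be the closed subspace of vectors $\xi$ for which $m_n(z)\xi$ converges.

Fix a free ultrafilter $\omega$ and a bounded sequence $(\eta_n)$ in $\mathcal H$. We claim that
$$\zeta=\text{weak-}\lim_{n\to\omega}m_n(z)^*\eta_n$$
belongs to $\mathcal K$. Put $c(h)=[z,\pi(h)]$, so that $z_gz_{gh}^*=c(h)_g$. The Følner property lets us replace $h$ by $gh$ in the average defining $\zeta$. Hence
$$z_g\zeta=\text{weak-}\lim_{n\to\omega}\frac1{|F_n|}\sum_{h\in F_n}c(h)_g\,\eta_n .\tag{1}$$

Let $\tilde{\mathcal H}$ be the ultraproduct of the spaces $L^2(F_n;\mathcal H)$, taken with normalized counting measures. Let $N$ act on it by applying $\pi$ pointwise. Multiplication by the function $c$ defines a unitary $\tilde c$, which has depth at most $k$ because the required identities hold pointwise.

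Let $V:\mathcal H\to\tilde{\mathcal H}$ be the embedding as constants, and let $\tilde\eta$ be the class of the constant functions $\eta_n$. Then (1) says that $z_g\zeta=V^*\tilde c_g\tilde\eta$. So $m_j(z)\zeta=V^*m_j(\tilde c)\tilde\eta$ converges by induction. This proves the claim.

Now let $\xi\perp\mathcal K$ and take $\eta_n=m_n(z)\xi$. Then $\lim_\omega\|m_n(z)\xi\|^2=\langle\zeta,\xi\rangle=0$. As $\omega$ was arbitrary, $m_n(z)\xi\to0$. Thus $\xi\in\mathcal K$, so $\xi=0$. ∎

**Proof of Theorem 1(2).** The algebra $A$ is simple and has a trace, by (F1) and (F2). Choose a nilpotent normal subgroup $N$ of finite index in $G$, and a transversal $S$. Put
$$E_n(a)=\frac1{|S|}\sum_{s\in S}s\,m_n(a)\,s^*,\qquad a\in A.$$

Every $z\in G$ has finite depth with respect to $N$, since $[z,N]\subseteq N$. By Lemma 3.1, linearity and density, $m_n(a)$ converges strongly in every representation of $A$. Its limit commutes with $N$, so the limit of $E_n(a)$ commutes with $G$. In an irreducible representation that limit is a scalar.

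Fix $a$. On the Polish space of pure states, $F(\varphi)=\lim_n\varphi(E_n(a))$ is a pointwise limit of continuous functions. It therefore has a point of continuity.

The function $F$ is constant on the vector states of each irreducible representation. Since $A$ is simple, these states are dense in the pure states [Di, 3.4.1]. So every value of $F$ is taken on a dense set, and the existence of a continuity point forces $F$ to be a constant $\lambda$.

By Choquet's theorem, any trace $\tau$ is the barycentre of a probability measure on the pure states. Dominated convergence gives $\tau(a)=\tau(E_n(a))\to\lambda$. Hence all traces agree at $a$. ∎

**Proof of Theorem 2.** If $\bar U\sim\bar V$, then $U_k\mapsto V_k$ extends to an isomorphism, which preserves the unique traces.

Conversely, both traces are faithful, so agreement on words gives such an isomorphism by the GNS construction. The algebras are simple, unital and infinite-dimensional, so they contain no nonzero compact operators. Voiculescu's theorem gives $\bar U\sim\bar V$.

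An extreme trace has a factorial GNS representation, whose kernel is primitive by separability. Each primitive quotient is simple and has exactly one trace, by Theorem 1(2) or because it is a matrix algebra. This trace is extreme on $C^*(G)$, since the traces annihilating an ideal form a face. ∎

## 4. Quotients for finitely generated groups

In Sections 4 and 5, $L$ is finitely generated and virtually nilpotent. The fibrewise method of the next proof follows [EV].

**Lemma 4.1.** A quotient of $C^*(L)$ with no nonzero finite-dimensional representation is $\mathcal Z$-stable.

*Proof.* Otherwise, choose a counterexample $B$ for which $\ker(\mathbb C[L]\to B)$ is maximal. Let $R$ be the image of $\mathbb C[L]$. If $R$ had a non-scalar central self-adjoint element, every fibre over it would have a larger kernel and so be $\mathcal Z$-stable. This would contradict (F5). Thus $R$ has scalar centre.

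Let $N$ be a nilpotent normal subgroup of finite index. Let $R_N$ be the image of $\mathbb C[N]$ and $B_N$ its closure. The finite group $L/N$ acts on the centre of $R_N$ with only scalar fixed points, so this centre is finite-dimensional.

Let $p$ be a minimal projection in it. The centre of the nilpotent group $pN$ consists of scalars. Nontrivial normal subgroups meet the centre, so every extreme trace of $pB_N$ satisfies the hypothesis of (F3) on $pN$. It therefore vanishes off $FC(pN)$. On $FC(pN)$ it is determined by the averages over conjugacy classes, which are scalars. Hence $pB_N$ has a unique trace. Each of its primitive quotients has a faithful trace by (F1) and (F2), so $pB_N$ is simple.

Now $B$ is the finite sum of the spaces $B_Npu$, where $u$ runs through a transversal of $L/N$. Each is an algebraically simple $B_N$-bimodule. So $B$ has finite length as a bimodule, and has only finitely many maximal ideals. By (F2), it is a finite direct sum of simple algebras. These are infinite-dimensional, so (F4) makes $B$ $\mathcal Z$-stable, a contradiction. ∎

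**Proposition 4.2.** Every subquotient of $C^*(L)$ satisfies the UCT.

*Proof.* By (F8), it suffices to treat quotients $C^*(L)/J$. Choose a torsion-free nilpotent normal subgroup $N$ of least finite index, and let $Z$ be its centre. We induct first on the Hirsch length and then on $[L:N]$. Finite groups are trivial.

In a primitive quotient $C^*(L)/P$, the spectrum of the image of $C^*(Z)$ is a single finite $L$-orbit in $\hat Z$. Call $P$ *generic* if the characters in this orbit are injective.

*Step 1: if $P$ is generic, every trace $\tau$ on $C^*(L)/P$ vanishes off $\Delta=FC(L)$.*

Let $p$ be the spectral projection of a character $\chi$ in the orbit. It commutes with $N$. Every extreme trace of $N$ with central character $\chi$ satisfies the hypothesis of (F3). Hence $\tau(\,\cdot\,p)$ vanishes on $N\setminus FC(N)=N\setminus Z$.

Suppose $\tau(gp)\ne0$, with $g\in L$. The vectors $xgx^{-1}p\in L^2(\tau)$, for $x\in N$, all have inner product $\tau(gp)$ with $1$. Two of them are orthogonal unless the two conjugates of $g$ agree modulo $Z$. By Bessel's inequality there are only finitely many conjugates modulo $Z$. If two conjugates differ by $z\in Z$, then $\tau(gp)=\chi(z)\tau(gp)$, so $z=1$. Thus $g\in\Delta$. Summing over $p$ proves Step 1.

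*Step 2: the generic part.* Let $I$ be the intersection of the generic primitive ideals containing $J$, with $I=C^*(L)$ if there are none. Let $B_0$ be the image of $C^*(\Delta)$ in $C^*(L)/I$. It is of type I, because $\Delta$ is virtually abelian.

Consider the natural surjection $q$ from the twisted crossed product $B_0\rtimes L/\Delta$ onto $C^*(L)/I$. Let $E$ be the faithful conditional expectation onto $B_0$. The traces in Step 1 are jointly faithful on $C^*(L)/I$ and satisfy $\tau\circ q=\tau\circ E$. So $q$ is injective, and $C^*(L)/I$ satisfies the UCT by (F8).

*Step 3: every nonzero quotient $D$ of $I/J$ has a nonzero ideal satisfying the UCT.*

Regard $\operatorname{Prim}D$ as a locally closed subset of $\operatorname{Prim}C^*(L)$. It has no generic points.

Suppose some point lies over a character $\chi$ with stabilizer $S\ne L$. Choose an $S$-invariant open neighbourhood $V$ of $\chi$ whose translates, indexed by $L/S$, are disjoint. The ideal
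$$C_0(LV)\,C^*(L)\cong M_{[L:S]}\big(C_0(V)\,C^*(S)\big)$$
has spectrum meeting $\operatorname{Prim}D$. All its subquotients satisfy the UCT by induction, since $[S:N]<[L:N]$. This gives the required ideal.

Otherwise each point lies over an $L$-fixed character with nontrivial kernel $K$. Such a $K$ is an infinite normal subgroup of $L$. The Baire space $\operatorname{Prim}D$ is then covered by countably many closed sets $\operatorname{Prim}C^*(L/K)$. One of them contains a nonempty open subset of $\operatorname{Prim}D$. The corresponding ideal is a subquotient of $C^*(L/K)$, and $L/K$ has smaller Hirsch length. This proves Step 3.

Step 3 gives a transfinite composition series of $I/J$ whose factors satisfy the UCT. It is countable by separability. Now (F8) and Step 2 finish the proof. ∎

## 5. Proof of Theorem 4

We use the standard fact that $\|a-b\|<\varepsilon$ implies $(a-\varepsilon)_+\precsim b$ for positive $a,b$.

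**Lemma 5.1.** Let $C_0$ be a dense unital \*-subalgebra of $C$, let $s\ge0$ and $\varepsilon>0$, and let $a,b\in M_n(C)_+$ satisfy $d_\tau(a)+s<d_\tau(b)$ for all traces on $C$. There are positive $x_0,y_0\in M_n(C_0)$, numbers $\alpha,\beta>0$, and a self-adjoint $h\in C^*(x_0,y_0)$ such that $x=(x_0-\alpha)_+$ and $y=(y_0-\beta)_+$ satisfy:

* $\|x-a\|<\varepsilon$ and $y\precsim b$;
* $\tau(h)>s$ for all traces $\tau$ on $C$;
* $d_\sigma(y)-d_\sigma(x)\ge\sigma(h)$ for every trace $\sigma$ on any unital C\*-subalgebra containing the entries of $x_0,y_0$.

*Proof.* Take $\|x_0-a\|<\varepsilon/3$ and $\alpha=2\varepsilon/3$. Let $g:[0,\infty)\to[0,1]$ be continuous, equal to $0$ on $[0,\varepsilon/3]$ and to $1$ on $[\alpha,\infty)$. Then $\tau(g(x_0))\le d_\tau(a)$.

By compactness and lower semicontinuity, there is $\beta>0$ with $d_\tau((b-2\beta)_+)>\tau(g(x_0))+s$ for all $\tau$. Take $\|y_0-b\|<\beta$, so that $(b-2\beta)_+\precsim y\precsim b$. By compactness again, $h=\min(my,1)-g(x_0)$ works for large $m$. ∎

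Fix positive elements $x,y$ of a unital C\*-algebra $C$, and $\varepsilon>0$. Call $v\in C$ *admissible* if
$$q(v)=xv^*y^2vx+(\varepsilon-x)_+$$
is invertible. We use the same word in quotients and tensor products, and we regard the element of the zero algebra as admissible.

Admissibility is an open condition. If an admissible element exists, then multiplying $q(v)$ on both sides by $(x-\varepsilon)_+$ shows that
$$(x-\varepsilon)_+\precsim y.\tag{2}$$

**Lemma 5.2.** Let $C$ be a $\mathcal Z$-stable quotient of $M_n(C^*(L))$. Suppose that $d_\tau(y)-d_\tau(x)\ge\delta>0$ for all traces on $C$. Then the admissible set is nonempty and path connected.

*Proof.* Put $C'=C([-1,2],C\otimes\mathcal Z)$. Every nonzero quotient of $C$ or $C'$ has a trace. So a positive element with $d_\tau>0$ for all traces is full, and (F6) applies to it.

In particular $x\precsim y^2$. Hence $q(v)$ can be made arbitrarily close to the invertible element $x^3+(\varepsilon-x)_+$. This proves nonemptiness.

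Let $v_0,v_1$ be admissible. Take $h\in\mathcal Z$ with Lebesgue distribution on its spectrum $[0,1]$, and take $0<\kappa<\min(1/2,\delta/4)$. Choose continuous functions $\varphi,\psi:\mathbb R\to[0,1]$ such that:

* $\varphi=0$ on $(-\infty,-\kappa]$ and $\varphi=1$ on $[\kappa,\infty)$;
* $\psi=1$ on $[-\kappa,\kappa]$ and $\psi=0$ off $[-2\kappa,2\kappa]$.

Define $v,e\in C'$ by
$$v(s)=v_0\otimes(1-\varphi(s-h))+v_1\otimes\varphi(s-h),\qquad e(s)=1\otimes\psi(s-h).$$
View these as $C$-valued functions on $[-1,2]\times[0,1]$. At every point, either $v\in\{v_0,v_1\}$ or $e=1$. So $q(v)+xex$ is invertible. Also $d_\tau(e)\le4\kappa<\delta$ for every trace on $C'$.

Put $b=yvx$ and $c_m=(y-m\,bb^*)_+\in\overline{yC'y}$. In the von Neumann algebra of any trace, $y-m\,bb^*$ is positive definite on the intersection of the support of $y$ with the kernel of $bb^*$. Therefore
$$d_\tau(c_m)\ge d_\tau(y)-d_\tau(bb^*)\ge\delta .$$
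By (F6), $e\precsim c_m$. Choose $u_m\in c_mC'$ with $u_m^*u_m\to e$.

If $p_m$ is the support projection of $c_m$ in the bidual, then $m\,p_mbb^*p_m\le p_myp_m$. Hence $b^*u_m\to0$. Approximating $u_m$ by elements of $yC'$, we get $w_m\in C'$ with
$$w_m^*y^2w_m\to e,\qquad b^*yw_m\to0 .$$
Thus $q(v+w_m)\to q(v)+xex$, and $v+w_m$ is admissible for large $m$.

At $s=-1$ and $s=2$ we have $e(s)=0$, so $yw_m(s)\to0$. For large $m$, the segments from $v(s)$ to $v(s)+w_m(s)$ at these two points are admissible. We have therefore joined $v_0\otimes1$ to $v_1\otimes1$ by an admissible path $\gamma$ in $C\otimes\mathcal Z$.

With $\mu_j$ as in (F5), $q(\mu_j\gamma)-\mu_j(q(\gamma))\to0$ uniformly along the path. So $\mu_j\gamma$ is admissible for large $j$, and its endpoints tend to $v_0$ and $v_1$. Openness finishes the proof. ∎

**Lemma 5.3.** Let $h\in C$ be central and self-adjoint. Suppose that the admissible set of $C_t$ is nonempty for every $t$, and path connected for a dense set of $t\in\mathbb R$. Then $C$ has an admissible element.

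*Proof.* Fibre norms are upper semicontinuous. Hence the set of $(t,v)\in\mathbb R\times C$ with $v$ admissible in $C_t$ is open.

By compactness, choose $t_0<\dots<t_l$ in the dense set, with $\operatorname{sp}(h)\subseteq[t_0,t_l]$, and elements $v_i\in C$ admissible in all fibres over $[t_{i-1},t_i]$. For $0<i<l$, join the images of $v_i$ and $v_{i+1}$ in $C_{t_i}$ by an admissible polygonal path. Lift its vertices to get a polygonal path from $v_i$ to $v_{i+1}$. The lifted path is admissible in all fibres near $t_i$.

Traverse these paths over sufficiently short intervals around the $t_i$. This gives a continuous piecewise linear map $v(t)=\sum_j\varphi_j(t)w_j$ with $v(t)$ admissible in $C_t$. Put $v=\sum_j\varphi_j(h)w_j$. Then $q(v)$ is invertible in every irreducible representation, and hence invertible. ∎

The next lemma is a general position argument, related to Toms's comparison theorem for subhomogeneous algebras [To].

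**Lemma 5.4.** Let $L$ be virtually abelian on $r$ generators, and let $D$ be a quotient of $C^*(L)$. Let $x=(x_0-\alpha)_+$ and $y=(y_0-\beta)_+$, with $x_0,y_0\in M_n(\mathbb C[L])$ self-adjoint. Suppose that
$$\operatorname{rank}\rho(y)-\operatorname{rank}\rho(x)>\tfrac r2\dim\rho\tag{3}$$
for all irreducible representations $\rho$ of $D$. Then $M_n(D)$ has an admissible element.

*Proof.* Let $N$ be an abelian normal subgroup of finite index. Irreducible representations of $L$ have dimension $j\le[L:N]$. Let $\Sigma_j$ be the set of all irreducible homomorphisms $L\to U(j)$ satisfying (3). This set is semialgebraic, because taking the positive part of a Hermitian matrix is a semialgebraic operation. We claim that its real dimension satisfies
$$\dim\Sigma_j\le j^2-1+rj.\tag{4}$$

By Clifford theory, each $\rho\in\Sigma_j$ is induced from a representation of a subgroup $S\supseteq N$ that is scalar on $N$. Here $[L:S]\le j$. The projectivization of the inducing representation factors through the finite group $S/N$. So, up to equivalence and multiplication by a character of $S$, there are finitely many inducing representations. By Schreier's bound $S$ needs at most $rj$ generators, so $\dim\operatorname{Hom}(S,\mathbb T)\le rj$. Thus $\Sigma_j$ is covered by finitely many semialgebraic images of sets $PU(j)\times\operatorname{Hom}(S,\mathbb T)$. This proves (4).

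Let $W$ be the finite-dimensional space of $n\times n$ matrices over the span of the words of length at most $[L:N]^2$. By Burnside's theorem, $\rho(W)=M_{nj}$ for every $\rho\in\Sigma_j$.

Call $(\rho,v)\in\Sigma_j\times W$ *bad* if $\rho(q(v))$ is singular. Equivalently, $\rho(yvx)$ is not injective on $V_\rho=\ker\rho((\varepsilon-x)_+)$. Since $\rho(x)$ is injective on $V_\rho$, the linear map
$$W\to\operatorname{Hom}(V_\rho,\operatorname{ran}\rho(y)),\qquad v\mapsto\rho(yvx)|_{V_\rho},$$
is onto. For fixed $\rho$, the set of bad $v$ is therefore empty or has real codimension
$$2\big(\operatorname{rank}\rho(y)-\dim_{\mathbb C}V_\rho+1\big)>rj .$$

By (4), the semialgebraic set of bad pairs has dimension less than $\dim_{\mathbb R}W+j^2-1$. Each nonempty fibre of its projection to $W$ contains a free $PU(j)$-orbit. So its image has dimension less than $\dim_{\mathbb R}W$. Any $v$ outside these finitely many images is admissible in $M_n(D)$. ∎

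**Proof of Theorem 4.** Fix $\varepsilon>0$. Apply Lemma 5.1 with $s=r/2$ and $C_0$ the image of $\mathbb C[L]$. It gives $x,y$ with $d_\tau(y)-d_\tau(x)>r/2$ for all traces on $D$. It suffices to find an admissible element of $M_n(D)$, since (2) then gives
$$(a-2\varepsilon)_+\precsim(x-\varepsilon)_+\precsim y\precsim b .$$

Suppose there is none. Among the quotients $D'$ of $D$ for which $M_n(D')$ has none, choose one with $\ker(\mathbb C[L]\to D')$ maximal. Let $L'$ be the image of $L$ in $D'$. By Lemmas 4.1 and 5.2, $D'$ has a nonzero finite-dimensional representation $\rho$. By Lemma 5.4, $L'$ is not virtually abelian.

Choose a torsion-free nilpotent normal subgroup $N$ of finite index in $L'$. Let $Z$ be the last nontrivial term of its lower central series. Then $Z$ is central in $N$ and lies in $[N,N]$. In a finite-dimensional irreducible representation of $N$, each element of $Z$ is a scalar of determinant one. So elements of $Z$ have finite order in every finite-dimensional unitary representation.

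Choose $1\ne z\in Z$ with $\rho(z)=1$, and put
$$h=\sum_{z'}(z'-1)^*(z'-1),$$
summing over the finite conjugacy class of $z$ in $L'$. This element is central and nonzero. It is not scalar, since $\rho(h)=0$. By maximality, every $M_n(D'_t)$ has an admissible element.

In finite-dimensional irreducible representations, $h$ takes only countably many values. For every other $t$, Lemmas 4.1 and 5.2 show that the admissible set of $M_n(D'_t)$ is path connected. Lemma 5.3 now gives a contradiction. ∎

## 6. Matrix models with few generators

Let $\Gamma$ be countable and FC-hypercentral. For a finitely generated group $\Lambda$, let $\operatorname{rk}\Lambda$ be the least $r\ge1$ such that $r$ elements generate $\Lambda$.

### A group-theoretic lemma

This lemma is in the spirit of vanishing results for cost and rank gradient. We need it in two situations.

**(I)** We have subgroups $\Gamma=K_0\supseteq K_1\supseteq\cdots$ of finite, unbounded index. For $n\le m$, an *$(n,m)$-set* is a set $T$ with $K_n=\bigsqcup_{t\in T}tK_m$.

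**(II)** We have a normal subgroup $K$ and subgroups $K\subseteq G_0\subseteq G_1\subseteq\cdots$, with $[G_n:K]$ finite and unbounded. Put $K_n=K$. An *$(n,m)$-set* is a set $T$ with $G_m=\bigsqcup_{t\in T}G_nt$.

In both situations, the product of an $(n,m)$-set and an $(m,l)$-set is an $(n,l)$-set, and the cardinalities multiply. For fixed $n$, the cardinality tends to infinity with $m$.

For $s\in K_n$ and $t\in T$, write $st=t'\gamma$ with $t'\in T$ and $\gamma\in K_m$. Call these $|T|$ elements $\gamma$ the *entries* of $s$. If a subgroup $\Lambda'$ contains the entries of a generating set of $\Lambda$, then $\Lambda T\subseteq T\Lambda'$. Indeed, each generator permutes the finitely many cosets $t\Lambda'$.

Given a normal subgroup $\Delta$ of $\Gamma$, we can choose $T$ so that all entries of elements of $\Delta\cap K_n$ lie in $\Delta$. In (II) this is automatic. In (I), represent each $(\Delta\cap K_n)$-orbit in $K_n/K_m$ by elements of a single coset of $\Delta\cap K_n$.

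**Lemma 6.1.** Let $\Lambda\le K_n$ be finitely generated and let $\eta>0$. There are $l\ge n$, an $(n,l)$-set $T$ and a subgroup $\Lambda'\le K_l$ with
$$\Lambda T\subseteq T\Lambda',\qquad\operatorname{rk}\Lambda'\le\eta|T|.$$

*Proof.* Let $(F_\alpha)$ be the upper FC-central series: $F_0=1$, $F_{\alpha+1}/F_\alpha=FC(\Gamma/F_\alpha)$, with unions at limit ordinals. It reaches $\Gamma$. We induct on $\alpha$, proving the statement for all $n$, $\eta$ and $\Lambda\le K_n\cap F_\alpha$. The case $\alpha=0$ is clear, and limit ordinals are handled by finite generation.

Let $\Lambda\le F_{\alpha+1}$, and let $\Delta$ be the normal subgroup generated by $\Lambda$ and $F_\alpha$. Then $\Delta/F_\alpha$ is finitely generated with finite conjugacy classes, so it is virtually abelian. Hence there is $R$ such that each of its subgroups is generated by $R$ elements.

Choose an $(n,m)$-set $T_1$ with $|T_1|\ge2R/\eta$, adapted to $\Delta$ as above. Then $\Lambda T_1\subseteq T_1\Lambda_1$ for some finitely generated $\Lambda_1\le\Delta\cap K_m$. Write
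$$\Lambda_1=\langle x_1,\dots,x_R,\Lambda_2\rangle,$$
with $\Lambda_2\le F_\alpha\cap K_m$ finitely generated.

By induction there are an $(m,l)$-set $T_2$ and $\Lambda_3\le K_l$ with $\Lambda_2T_2\subseteq T_2\Lambda_3$ and $\operatorname{rk}\Lambda_3\le\eta|T_2|/2$. Let $\Lambda'$ be generated by $\Lambda_3$ and the entries of $x_1,\dots,x_R$ with respect to $T_2$. Then $\Lambda T_1T_2\subseteq T_1T_2\Lambda'$, and
$$\operatorname{rk}\Lambda'\le(R+\eta/2)|T_2|\le\eta|T_1||T_2|.\qquad∎$$

### Models

Let $A$ be generated by a projective unitary representation $\pi$ of $\Gamma$. Let $H\le\Gamma$ be finitely generated, and put $B=C^*(\pi(H))$. An *$\eta$-model* for $H$ consists of:

* integers $r,k$ with $1\le r\le\eta k$;
* a quotient $D$ of the C\*-algebra of a virtually nilpotent group on $r$ generators;
* a unital homomorphism $\theta:B\to M_k(D)$;
* a completely positive contractive order zero map $\Phi:M_k(D)\to A$.

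We require that $f=\Phi(1)$ satisfy
$$\Phi(\theta(b))=fb=bf\quad(b\in B),\qquad 1-f\precsim\Phi(e_{11}).\tag{5}$$

**Proposition 6.2.** Suppose $A$ is simple and infinite-dimensional. Then $A$ is a matrix algebra over an algebra $A'$ generated by a projective representation of a countable FC-hypercentral group $\Gamma'$, such that one of the following holds:

* $A'$ is $\mathcal Z$-stable;
* every finitely generated subgroup of $\Gamma'$ has an $\eta$-model in $A'$, for every $\eta>0$.

Moreover, $A$ has nonzero projections of arbitrarily small trace.

*Proof.* **Splitting off matrices.** Suppose $E\ne\mathbb C$ is a finite-dimensional unital C\*-subalgebra normalized by $\pi(\Gamma)$. Since $A$ has scalar centre, $\Gamma$ permutes the minimal central projections of $E$ transitively. Let $p$ be one of them, with stabilizer $\Gamma_1$, and write $pE\cong M_d$.

Then $pAp=M_d\otimes A_1$, where $A_1$ is the relative commutant. This corner is the closed span of the $p\pi(g)$, $g\in\Gamma_1$. Automorphisms of $M_d$ are inner, so $p\pi(g)=w(g)\otimes\pi_1(g)$ for unitaries that are unique up to scalars. Thus $\pi_1$ is a projective representation generating the simple algebra $A_1$. Also $A\cong M_{[\Gamma:\Gamma_1]d}(A_1)$, with $[\Gamma:\Gamma_1]d\ge2$.

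Repeat this step for as long as possible. After $n$ steps we have a projection $p_n$ with stabilizer $\Gamma_n$, whose distinct conjugates sum to $1$, and
$$p_nAp_n=M_{d_n}\otimes A_n,\qquad p_n\pi(g)=w_n(g)\otimes\pi_n(g)\quad(g\in\Gamma_n),$$
with $[\Gamma:\Gamma_n]d_n\ge2^n$.

**Case 1: the process never stops.** Small projections clearly exist. We take $A'=A$.

Given $H$ and $\eta$, there are $n$, a transversal $T$ of $\Gamma/\Gamma_n$, and $\Lambda\le\Gamma_n$ with
$$HT\subseteq T\Lambda,\qquad\operatorname{rk}\Lambda\le\eta|T|d_n .$$
If the indices are unbounded, this follows from Lemma 6.1 in situation (I). Otherwise $d_n\to\infty$, and we use the at most $|T|\operatorname{rk}H$ entries of the generators of $H$.

Put $D=C^*(\pi_n(\Lambda))$ and $k=|T|d_n$. By (F1), $D$ is generated by a virtually nilpotent group on $\operatorname{rk}\Lambda$ generators. The unital subalgebra
$$\sum_{t,t'\in T}\pi(t')(M_{d_n}\otimes D)\pi(t)^*\cong M_k(D)$$
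contains $\pi(H)$. This is a model with $f=1$.

**Case 2: the process stops.** Let $A'$ be the last algebra, and rename the last triple $(A,\Gamma,\pi)$. It has no invariant finite-dimensional unital C\*-subalgebra other than $\mathbb C$. Passing to a quotient of $\Gamma$, assume that $\pi(g)$ is scalar only for $g=1$.

The normal closure of a nontrivial element of $FC(\Gamma)$ is finitely generated, and its centralizer $\Gamma^0$ has finite index in $\Gamma$. This normal closure is infinite, since otherwise its image would span an invariant finite-dimensional algebra. A suitable power of its centre is therefore a normal subgroup $Z\cong\mathbb Z^d$ of $\Gamma$, with $d\ge1$, which is central in $\Gamma^0$. There is a bicharacter $\chi$ with
$$\pi(g)\pi(z)\pi(g)^*=\chi(g,z)\pi(z),\qquad g\in\Gamma^0,\ z\in Z .$$

Suppose some $\chi(g,z)$ is not a root of unity. We argue as in the abelian case in [Om]. By taking determinants, $C^*(\pi(H))$ has no nonzero finite-dimensional representation when $g,z\in H$. Lemma 4.1 and (F5) show that $A$ is $\mathcal Z$-stable.

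Suppose instead that all values of $\chi$ are roots of unity. Replacing $Z$ by a power, we may assume that $C^*(\pi(Z))=C(X)$ is commutative. Here $X\subseteq\mathbb T^d$ is the joint spectrum of the images of a basis of $Z$.

*The action on $X$.* The group $\Gamma$ acts on $X$ by affine maps, and $\Gamma^0$ acts by translations of finite order. The action is minimal. Indeed, a nonzero invariant ideal $J\subseteq C(X)$ has $\overline{JA}=A$, so its approximate unit converges to $1$.

Hence $X$ is a finite union of cosets of the closure of the translation group. The indicator functions of its finitely many components span an invariant algebra, so $X$ is connected. It is not a point, since $\pi(Z)$ is not scalar. We may thus identify $X$ with a torus of positive dimension, on which $\Gamma^0$ acts by a dense group of torsion translations.

Let $K$ be the kernel of the action. Then $\Gamma/K$ is infinite and locally finite, and $\pi(K)$ commutes with $C(X)$.

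*Choosing generators.* Given $H$ and $\eta$, choose subgroups $G_n$ as in (II), with $H\subseteq G_0$. For a transversal $T_0$ of $G_0/K$, there is a finitely generated $\Lambda_0\le K$ with $HT_0\subseteq T_0\Lambda_0$. Apply Lemma 6.1 to $\Lambda_0$, and multiply the resulting set on the left by $T_0$. We get a set $T$ mapping bijectively onto a finite subgroup $Q\le\Gamma/K$ containing the image of $H$, and a subgroup $\Lambda\le K$, with
$$HT\subseteq T\Lambda,\qquad\operatorname{rk}\Lambda\le\eta k,\qquad k=|T| .$$

*Choosing a tower.* Give $X$ a $Q$-invariant flat metric and its Haar probability measure. A nontrivial affine map has a null set of fixed points, so some point has trivial stabilizer in $Q$. Its open Dirichlet domain $V$ has disjoint $Q$-translates and measure $1/k$.

Choose $f_0\in C_c(V)$ with $0\le f_0\le1$ and $f_0=1$ on an open set of measure greater than $1/(k+1)$. Put
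$$f=\sum_{t\in T}\pi(t)f_0\pi(t)^*.$$
The closed support of $1-f$ has measure less than $1/(k+1)$, and so has smaller measure than $\{f_0>0\}$.

Cover this support by the closed cubes of a fine grid that meet it. If the grid is fine enough, $\{f_0>0\}$ contains equally many disjoint open cubes of slightly larger side. The dense translations move neighbourhoods of the former cubes into the latter. A partition of unity then gives $1-f\precsim f_0$ in $A$.

*The model.* Let $p\in A^{**}$ be the support projection of $f_0$. It commutes with $\pi(K)$. Put $D=pC^*(\pi(\Lambda))$ and
$$M=\sum_{t,t'\in T}\pi(t')D\pi(t)^*\cong M_k(D).$$
The function $f$ is $Q$-invariant, so it commutes with $M$ and with $\pi(H)$. Its support projection $P$ is the unit of $M$.

The inclusion $HT\subseteq T\Lambda$ gives $PB\subseteq M$, and the identity $fp=f_0$ gives $fM\subseteq A$. Therefore $\theta(b)=Pb$ and $\Phi(m)=fm$ define an $\eta$-model, with $\Phi(e_{11})=f_0$.

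*Small projections.* In both subcases of Case 2, some character $\chi(\,\cdot\,,z)$ has infinite range, hence dense range. So $A$ contains unitaries with $uv=e^{2\pi i\vartheta}vu$ for arbitrarily small $\vartheta>0$. The associated Rieffel projection [Ri] has trace $\vartheta$. ∎

## 7. Completion of the proofs

**Proof of Theorem 1(1).** By (F1) and (F2), $A$ is simple and nuclear. It is an inductive limit of quotients of C\*-algebras of finitely generated virtually nilpotent groups. It therefore satisfies the UCT, by Proposition 4.2, and has locally finite nuclear dimension, by (F4).

By Proposition 6.2 and (F5), it remains to prove $\mathcal Z$-stability when $A=C^*(\pi(\Gamma))$ has $\eta$-models for all $H$ and $\eta$. We verify the hypotheses of (F7).

*Strict comparison.* Let $a,b\in M_n(A)_+$ satisfy $d_\tau(a)<d_\tau(b)$ for all traces, and let $\varepsilon>0$. Apply Lemma 5.1 with $s=0$ and $C_0=\operatorname{span}\pi(\Gamma)$, obtaining $x,y,h$. By compactness there is $\delta>0$ with $\tau(h)>\delta$ for all traces on $A$.

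For a sufficiently large finitely generated $H$, the algebra $B=C^*(\pi(H))$ contains the entries of $x_0,y_0$, and $\sigma(h)>\delta$ for all traces $\sigma$ on $B$. Otherwise, extend offending traces along an exhausting sequence of subgroups to states on $A$. A weak\* limit point would be a trace with $\tau(h)\le\delta$.

Take an $\eta$-model for $H$ with $\eta=\delta/(n+1)$. The normalized traces of $M_k(D)$ pull back to traces of $B$. So, for every trace $\tau$ on $D$,
$$d_\tau(\theta(y))-d_\tau(\theta(x))>k\delta\ge(n+1)r>n+r/2 .$$
Theorem 4 gives $\theta(x)\oplus(e_{11}\otimes1_n)\precsim\theta(y)$. Order zero maps preserve Cuntz subequivalence [WZ]. Hence (5) gives
$$(a-\varepsilon)_+\precsim x\precsim fx\oplus(1-f)x\precsim\Phi\big(\theta(x)\oplus(e_{11}\otimes1_n)\big)\precsim fy\precsim b .$$
Thus $a\precsim b$. Since $A$ is simple, its Cuntz semigroup is almost unperforated.

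*Almost divisibility.* It suffices to treat a nonzero $a\in M_n(A)_+$. Fix $\varepsilon>0$ and $N\ge1$. Put $c=\min(a/\varepsilon,1)$ and $\lambda=1/(N+\frac12)$. Then
$$d_\tau((a-\varepsilon)_+)\le\tau(c)\le d_\tau(a),$$
and $\inf_\tau\tau(c)>0$ by simplicity.

Take any model with $k$ large, which is possible because $k\ge1/\eta$. Put $f_0=\Phi(e_{11})$ and $s_i=\Phi^{1/2}(e_{i1})$, using order zero functional calculus. Then $s_i^*s_j=\delta_{ij}f_0$ and $\sum_is_is_i^*=f$. In particular,
$$\tau(1-f)\le d_\tau(f_0)\le1/k .$$

Let $c_0\in A$ be the sum of the diagonal entries of $c$, and put $b=\sum_is_i^*c_0s_i\in\overline{f_0Af_0}$. Then $d_\tau(b)\le1/k$ and $|\tau(b)-\tau(c)|\le n/k$.

Consider the finite direct sum $x=\bigoplus_{j\ge1}(\lambda b-j)_+$. For $t>0$, the number of positive integers less than $t$ lies in $[t-1,t]$. So $|d_\tau(x)-\lambda\tau(b)|\le d_\tau(b)$, and
$$|d_\tau(x)-\lambda\tau(c)|\le(n+1)/k .$$
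For large $k$, this gives $Nd_\tau(x)<\tau(c)<(N+1)d_\tau(x)$ for all $\tau$. Strict comparison yields $N[x]\le[a]$ and $[(a-\varepsilon)_+]\le(N+1)[x]$. By (F7), $A$ is $\mathcal Z$-stable. ∎

**Proof of Theorem 1(3).** By Proposition 6.2, $\tau(K_0(A))$ is dense in $\mathbb R$. So $A$ has real rank zero by (F6). It is quasidiagonal, because it is separable and nuclear, satisfies the UCT and has a faithful trace [TWW].

A separable simple unital nuclear quasidiagonal algebra with a unique trace, strict comparison and real rank zero has tracial rank zero [MS]. If it also satisfies the UCT, it is AH with no dimension growth, by Lin's classification as stated in [Ph, Proposition 3.7]. ∎

**Proof of Corollary 3.** Under Kleppner's condition, $C^*_r(G,\sigma)$ is simple with a unique trace [BO]. Its canonical unitaries generate a countable central extension of $G$, which is FC-hypercentral. Apply Theorem 1(1) in any irreducible representation. For these algebras, $\mathcal Z$-stability is equivalent to selflessness [Om, §2]. ∎

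## 8. The original setting, and sharpness

For completeness we recover the tensor decomposition of [AP], for generators of arbitrary finite orders. This argument is elementary, and no novelty is claimed for it.

**Proposition 8.1.** Let $\Gamma$ be a countable torsion abelian group and $\sigma$ a 2-cocycle. Let $w_x$ be the canonical unitaries of $C^*(\Gamma,\sigma)$, and put $R=\{x:w_x\text{ is central}\}$. Let $B$ be the image of any irreducible representation $w_x\mapsto W_x$. Then
$$C^*(\Gamma,\sigma)\cong C(\hat R)\otimes B,$$
and $B$ is a matrix algebra or a UHF algebra. If $\Gamma$ is a $p$-group and $\Gamma/R$ is infinite, then $B$ has type $p^\infty$.

*Proof.* The operator $W_x$ is scalar for $x\in R$. For $x\notin R$ it has trace zero, being conjugate to a nontrivial scalar multiple of itself. So, for a finite subgroup $F$, the invariant algebra $C^*(W_F)$ has dimension $[F:F\cap R]$. The splitting step in Proposition 6.2 places it in a unital matrix subalgebra whose size divides this dimension. Glimm's characterization of UHF algebras gives the assertions about $B$.

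The surjection of profinite groups $\hat\Gamma\to\hat R$ has a continuous section $s$. Define $\Psi:C^*(\Gamma,\sigma)\to C(\hat R,B)$ by $\Psi(w_x)(\chi)=s(\chi)(x)W_x$. Its image contains $C(\hat R)$, and therefore all the constants $W_x$. So $\Psi$ is onto. Haar measure tensored with the trace of $B$ pulls back to the faithful canonical trace, so $\Psi$ is injective. ∎

**Example 8.2.** Choose integers $m_j\ge2$. Write the CAR algebra as $B=\bigotimes_jM_{2^{m_j}}$, generated by the Pauli symmetries $X_i,Z_i$. Let $c_j=\operatorname{diag}(1,\dots,1,-1)$ in the $j$-th factor. Let $A$ be the crossed product of $B$ by the involution $\bigotimes_j\operatorname{Ad}c_j$, with implementing symmetry $S$.

Let $B_j$ be the product of the first $j$ factors. The symmetry $S_j=Sc_1\cdots c_j$ commutes with $B_j$, and $S_{j-1}=S_jc_j$. Hence $A$ is the inductive limit of the algebras $B_j\oplus B_j$, with multiplicity matrices
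$$\begin{pmatrix}2^{m_j}-1&1\\1&2^{m_j}-1\end{pmatrix}.$$
These have positive entries and nonzero determinant. So $A$ is a simple AF algebra whose $K_0$-group has rank two, and it is not UHF. Its traces correspond to sequences $t_j=\tau(S_j)\in[-1,1]$ with
$$t_{j-1}=(1-2^{1-m_j})\,t_j .$$
Represent $A$ irreducibly, and consider the sequence of symmetries $S,X_i,Z_i$.

*The CAR conclusion fails in class three.* Take $m_j=2$. Then $[S,X_i]=Z_{i'}$, where $i'$ is the other site in the block of $i$. All triple commutators are $\pm1$, so the group is nilpotent of class three. Yet $A$ is not UHF.

*Uniqueness of the trace fails for hypercentral groups.* Take $m_j=j+1$. Then $\prod_j(1-2^{1-m_j})>0$, so $A$ has more than one trace. Let $\mathcal D$ be the group of diagonal sign matrices in $\bigcup_jB_j$. Its elements have the form $(-1)^q$, with $q$ a polynomial over $\mathbb F_2$. Commutation with $X_i$ lowers the degree of $q$, and $S$ commutes with $\mathcal D$. So $\mathcal D$ lies in the $\omega$-th centre of $\langle\mathcal D,S,X_i\rangle$. The quotient by $\mathcal D$ is abelian, so this group and its subgroups are hypercentral.

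Finally, Theorem 1(1) fails for metabelian groups, even when $A$ is simple. The simple non-$\mathcal Z$-stable crossed products of Giol and Kerr [GK] come from subshifts whose alphabets embed in some $\mathbb T^d$. They are therefore quotients of $C^*(\mathbb Z^d\wr\mathbb Z)$.
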